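\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{A power saving for the sum of $r(n)/r(n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(n)$ count the representations of $n$ as a sum of two squares. We prove that
$$\mathop{{\sum}'}_{n\le x}\frac{r(n)}{r(n+1)}=M(x)+O_\eps\big(x^{15/16+\eps}\big),$$
where $M(x)$ is an explicit integral and the terms with $r(n+1)=0$ are omitted. The earlier error term was $x(\ln x)^{-1+\eps}$. The proof uses the recently obtained zero-free half-plane for Dirichlet $L$-functions. Without that input, it gives the complete asymptotic expansion predicted by Iudelevich.
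\end{abstract}

\section{Introduction}

Sums of the shape $\sum_{n\le x}f(n)g(n+1)$, with $f$ and $g$ multiplicative, test whether neighbouring integers factor independently. Precise formulas are known mainly when one factor is the divisor function $\tau(n)$ or
$$r(n)=\#\{(a,b)\in\Z^2:a^2+b^2=n\}.$$
The case $f=g=\tau$ goes back to Ingham \cite{In}. Karatsuba asked about the sum of $\tau(n)/\tau(n+1)$. Its order was found by Luca and Shparlinski \cite{LS}, and its asymptotics by Korolev \cite{Ko}. Iudelevich \cite{Iu} then studied
$$Q(x)=\sum_{\substack{n\le x\\ r(n+1)\ne0}}\frac{r(n)}{r(n+1)}.$$

\begin{theorem}[Iudelevich]\label{old}
There is an explicit constant $c_1>0$ such that
$$Q(x)=c_1x(\ln x)^{-3/4}+O_\eps\big(x(\ln x)^{-1+\eps}\big).$$
\end{theorem}

He predicted a complete expansion in the powers $(\ln x)^{1/4-j}$. We know of no earlier improvement of Theorem \ref{old}. The closest results concern $\tau$ in place of $r$. Drappeau and Topacogullari \cite{DT} evaluated $\sum f(n)\tau(n-1)$ with error $O_A(x(\ln x)^{-A})$ for multiplicative $f$ periodic on the primes, and Fouvry and Tenenbaum \cite{FT} gave another proof. Under the generalized Riemann hypothesis the error becomes $O(x^{1-\delta})$ with an unspecified $\delta>0$; see \cite{DT}, and \cite{Dr} for the primes. For $f=\tau_k$ with $k\ge4$, Topacogullari \cite{Top} obtained the exponent $\max\big(\frac{56}{57},1-\frac4{15k-9}\big)+\eps$.

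We need some notation to state our result. Let $\chi_4$ be the non-principal character modulo $4$, and let $h(n)=r(n)/4=\sum_{c|n}\chi_4(c)$. Put $f(n)=1/h(n)$ if $h(n)\neq0$, and $f(n)=0$ otherwise. For $\Real s>1$ define
\begin{equation}\label{A}
\mathcal A(s)=\frac\pi4(1+2^{1-s})\prod_{p>2}\bigg(1+\frac{\chi_4(p)}{p(p-1)}+\Big(1-\frac{\chi_4(p)}p\Big)\sum_{\nu\ge1}\frac{f(p^\nu)}{p^{\nu s}}\bigg).
\end{equation}
Since $f(p)=(1+\chi_4(p))/4$ for odd $p$, we have $\mathcal A(s)=(\zeta(s)L(s,\chi_4))^{1/4}\mathcal G(s)$, where $\mathcal G$ is holomorphic for $\Real s>1/2$ and bounded for $\Real s\ge3/4$. Hence $\mathcal B(s)=(s-1)^{1/4}\mathcal A(s)/s$ continues analytically along the real ray $s>1/2$. Set
$$M(x)=\frac1{\pi\sqrt2}\int_{3/4}^1\frac{\mathcal B(\sigma)}{(1-\sigma)^{1/4}}\,x^\sigma d\sigma .$$

\begin{theorem}\label{main}
For every $\eps>0$,
$$Q(x)=M(x)+O_\eps\big(x^{15/16+\eps}\big).$$
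\end{theorem}

The proof uses the following recent theorem. It is proved in the preprint \cite{O2}, and with $7/8$ in place of $11/12$ in the preprint \cite{O1}.

\begin{theorem}[OpenAI]\label{QRH}
No Dirichlet $L$-function, including $\zeta(s)$, vanishes in the half-plane $\Real s>11/12$.
\end{theorem}

The next two theorems do not depend on Theorem \ref{QRH}. The first confirms the prediction of \cite{Iu}.

\begin{theorem}\label{expansion}
For every fixed $m\ge1$,
$$Q(x)=\sum_{j=1}^m\frac{c_jx}{(\ln x)^{j-1/4}}+O_m\Big(\frac x{(\ln x)^{m+3/4}}\Big),\qquad c_j=\frac{\mathcal B^{(j-1)}(1)}{(j-1)!\,\Gamma(\frac54-j)}.$$
\end{theorem}

The second is the main step in both proofs. Put
$$\psi_c(k)=\begin{cases}\chi_4(c)+\chi_4(k/c),&c\mid k,\\0,&c\nmid k,\end{cases}\qquad h_R=\sum_{c\le R}\psi_c,\qquad \Delta_R=h-h_R.$$

\begin{theorem}\label{red}
Let $F$ be a fixed multiplicative function such that $|F(p^\nu)|\le(\nu+1)^A$ for some $A$, and $F(p)=z_1+z_2\chi_4(p)$ for all odd $p$, with fixed $z_1,z_2\in\mathbb C$. Then, for $R=x^{1/8}$,
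$$\sum_{1<n\le x}F(n)\Delta_R(n-1)\ll_{F,\eps}x^{15/16+\eps}.$$
\end{theorem}

Square-root cancellation would suggest the exponent $1/2$ in Theorem \ref{main}, with the integral in $M(x)$ starting at $1/2$. We do not reach it. Our exponent is forced by the integers having four factors of size $x^{1/4}$ or eight of size $x^{1/8}$, and a wider zero-free region would not improve it.

The argument runs as follows. In \S3 we replace $h$ by $h_R$; separating small moduli at the outset is an idea from \cite{Dr}. The resulting character sums are estimated in \S4 by a zero-density theorem, as in \cite{Ko,Iu}, and the main term is computed in \S9. Theorem \ref{red} occupies \S\S5--8. An identity of Linnik type from \cite{DT} reduces it to sums with two smooth variables and to bilinear sums. The former are treated in \S5 by the Kuznetsov formula. In the latter we apply Cauchy's inequality without opening $h$, as Bykovskii and Vinogradov \cite{BV} and Topacogullari \cite{Top} did for $\tau$, and Pitt \cite{Pi} did for cusp forms.

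The off-diagonal terms then count hyperbolic lattice points for a quaternion group (\S7). We bound the spectral sum by counting close pairs of points, following Grimmelt and Merikoski \cite{GM}. This alone would leave a loss from exceptional eigenvalues. We remove the loss in \S6 by inserting the result of \S5 into the pre-trace formula and using positivity.

\section{Auxiliary results}

Throughout, $x$ is large, $\LL=\ln x$, $\e(t)=e^{2\pi it}$, and $\I$ denotes an indicator. We write $d\sim D$ for $D<d\le2D$. The small number $\eps>0$ may change from line to line, and implied constants may depend on it. A quantity is \emph{negligible} if it is $O_A(x^{-A})$ for every $A$.

A \emph{$T$-weight} is a real smooth function $W$, supported on a subinterval of $[1/4,1]$ of length $O(1/T)$, with $W^{(j)}\ll_jT^j$. Smooth dyadic partitions use a fixed $w_0$, supported in $[1/2,2]$, with $\sum_{j\ge0}w_0(y/2^j)=1$ for $y\ge1$.

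Let $\langle\phi(m)\rangle$ denote the mean value over $m$. Suppose that $\phi$ is bounded and has period $q$, and that $w$ is supported on $y\asymp M\ll x$ with $w^{(j)}\ll_j(T/M)^j$. By Poisson summation,
\begin{equation}\label{poisson}
\sum_m\phi(m)w(m)=\langle\phi(m)\rangle\int w+\text{negligible}\qquad(qT\le Mx^{-\eps}).
\end{equation}

Fix a smooth non-increasing $V$ with $V(t)=0$ for $t\ge2$ and $V(t)+V(1/t)=1$. For $k\ge1$,
\begin{equation}\label{split}
h(k)=\sum_{bc=k}(\chi_4(b)+\chi_4(c))V\big(\sqrt{c/b}\big)=\sum_c\psi_c(k)V\big(c/\sqrt k\big).
\end{equation}
The function $\psi_c$ has period $4c$, and $|\Delta_R(k)|\le3\tau(k)$. The partial sums of $\chi_4(c)\I_{(c,n)=1}$ are at most $\tau(n)$ in modulus, so for every interval $I\subset[y,\infty)$ with $y>0$,
\begin{equation}\label{tail}
\sum_{c\in I,\ (c,n)=1}\frac{\chi_4(c)}c\ll\tau(n)\min(1,1/y).
\end{equation}

\begin{lemma}\label{mean1}
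For $\delta=\pm1$ we have $\langle\chi_4(m)\psi_c(nm-\delta)\rangle=0$ and
$$\langle\psi_c(nm-\delta)\rangle=(1-\delta\I_{4|n})\I_{(c,n)=1}\frac{\chi_4(c)}c.$$
The sum of the last expression over all $c$ is
$$\mathfrak g(n)=\frac\pi4(1-\delta\I_{4|n})\prod_{p|n}\Big(1-\frac{\chi_4(p)}p\Big).$$
\end{lemma}
\begin{proof}
We may assume $(c,n)=1$. The solutions of $nm-bc=\delta$ are $(m_0+ct,b_0+nt)$, and they run through the four solutions of the same congruence modulo $4$. So for $\chi\in\{1,\chi_4\}$ the number $c\langle\chi(m)\psi_c(nm-\delta)\rangle$ is the average of $\chi(m)(\chi_4(b)+\chi_4(c))$ over these four solutions. The substitution $b\to-b$ shows that this average is an odd function of $c$ modulo $4$. It therefore equals $\chi_4(c)$ times its value at $c=1$, which is $\frac14\sum_{m\bmod4}\chi(m)(1+\chi_4(nm-\delta))$. This is $1-\delta\I_{4|n}$ for $\chi=1$ and $0$ for $\chi=\chi_4$.
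\end{proof}

\begin{lemma}\label{mean2}
Let $n_1>n_2\ge1$ and $B(c_1,c_2)=\langle\psi_{c_1}(n_1m-1)\psi_{c_2}(n_2m-1)\rangle$. For finite intervals $I_i\subset[R_i,\infty)$ with $R_i\ge1$,
$$\sum_{c_1\in I_1}\sum_{c_2\in I_2}B(c_1,c_2)\ll n_1^\eps(R_1R_2)^{-1/2+\eps}.$$
In particular, the iterated series $\mathfrak S=\sum_{c_1}\sum_{c_2}B(c_1,c_2)$ converges, and its part with $c_1\le C_1$, $c_2\le C_2$ equals $\mathfrak S+O(n_1^\eps\min(C_1,C_2)^{-1/2+\eps})$.
\end{lemma}
\begin{proof}
Put $l=n_1-n_2$, and write $c_i=2^{v_i}b_i$ with $b_i$ odd. We have $\psi_{c_i}(k)=\chi_4(b_i)\I_{b_i|k}\psi_{2^{v_i}}(k)$. The Chinese remainder theorem gives
$$B(c_1,c_2)=B(2^{v_1},2^{v_2})\,(b_1,b_2)\I_{(b_1,b_2)|l}\prod_{i=1}^2\frac{\chi_4(b_i)}{b_i}\I_{(b_i,n_i)=1},$$
and $B(2^{v_1},2^{v_2})\ll2^{-\max(v_1,v_2)}$. Now $b\I_{b|l}=\sum_{t|b}S(0,l;t)$, where the Ramanujan sum $S(0,l;t)$ is at most $(t,l)$ in modulus. By \eqref{tail}, the sum to be estimated is
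$$\ll\tau(n_1)\tau(n_2)\sum_{v_1,v_2}2^{-\max(v_1,v_2)}\sum_t\frac{(t,l)}{t^2}\prod_{i=1}^2\Big(\frac{2^{v_i}t}{R_i}\Big)^{1/2-\eps}.$$
The sums over $v_1,v_2,t$ converge and contribute $O(\tau(l))$.
\end{proof}

The next lemma follows from the main estimate of Tolev \cite{Tol}.

\begin{lemma}\label{tolev}
There are numbers $\varrho(a,q)$ such that, for $q\le y^{2/3}$,
$$\sum_{k\le y,\ k\equiv a\ (\mathrm{mod}\ q)}h(k)=\varrho(a,q)y+O\big((a,q)^{1/2}y^{1/3+\eps}\big).$$
\end{lemma}

For $4\mid q$, let $\Gamma'(q)$ be the subgroup of $\Gamma_0(q)$ with diagonal entries $\equiv1\pmod4$. Thus $\Gamma_0(q)=\pm\Gamma'(q)$. If $\mathfrak s\in SL_2(\mathbb R)$ normalizes $\Gamma'(q)$ and $\gamma>0$, put
$$S_{\mathfrak s}(k_1,k_2;\gamma)=\sum\e\Big(\frac{k_1a_1+k_2a_2}\gamma\Big),$$
summed over $\big(\begin{smallmatrix}a_1&*\\\gamma&a_2\end{smallmatrix}\big)\in\Gamma'(q)\mathfrak s$ with $a_1,a_2$ taken modulo $\gamma$.

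\begin{lemma}\label{kloos}
Let $D,K_1,K_2,\lambda\gg1$ and $0<Z\le1$, with $K_1K_2\ll\lambda^2D$ and $D\lambda/Z\le x^{O(1)}$. For each $d\sim D$, let $\mathfrak s_d$ normalize $\Gamma'(16d)$, and let $\Phi_d(y_1,y_2,z)$ be smooth, supported on $y_i\asymp K_i$, $z\asymp Z$, with
$$\partial_{y_1}^{j_1}\partial_{y_2}^{j_2}\partial_z^j\Phi_d\ll_jK_1^{-j_1}K_2^{-j_2}(\lambda/Z)^j\qquad(j_1,j_2\le1,\ j\ge0).$$
Then, with $E=D+(K_1K_2)^{1/4}Z^{-1/2}$,
$$\sum_{d\sim D}\bigg|\sum_{k_1,k_2\ge1}\sum_\gamma\frac{S_{\mathfrak s_d}(k_1,\pm k_2;\gamma)}\gamma\Phi_d\Big(k_1,k_2,\frac{4\pi\sqrt{k_1k_2}}\gamma\Big)\bigg|\ll x^\eps\lambda^{3/2}E\sqrt{K_1K_2}.$$
\end{lemma}
\begin{proof}
Put $q=16d$ and $\mathfrak s=\mathfrak s_d$. This is a scaling matrix for the cusp $\mathfrak s\infty$ of $\Gamma_0(q)$. The sum $S_{\mathfrak s}$ is the average of the two Kloosterman sums attached to the cusps $\infty,\mathfrak s\infty$ and to the characters $1$ (parity $\kappa=0$) and $\chi_4$ (parity $\kappa=1$). For each of these sums $S$, the Kuznetsov formula \cite[Lemma 4.5]{Dr} reads
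$$\sum_\gamma\frac{S(k_1,\pm k_2;\gamma)}\gamma\,\phi\Big(\frac{4\pi\sqrt{k_1k_2}}\gamma\Big)=\int\phi^*(t_F)\overline{\rho_F(k_1)}\rho'_F(\pm k_2)\,dF.$$
Here $F$ runs over holomorphic cusp forms of weight $t_F$ (for the sign $+$ only), and over Maass cusp forms and Eisenstein series with spectral parameter $t_F$. The numbers $\rho_F,\rho_F'$ are the Fourier coefficients at the two cusps, normalized as in the large sieve \cite[Proposition 4.7]{Dr}, which gives
\begin{equation}\label{LS}
\int_{|t_F|\le U}\Big|\sum_{k\le K}\rho_F(\pm k)\Big|^2dF\ll K^{1+\eps}(U^2+K/q)\qquad(U,K\ge1).
\end{equation}
The transform $\phi^*(t)$ is a bounded multiple of $\int\mathcal J_t(z)\phi(z)\,dz/z$, where $\mathcal J_t(z)$ is one of
$$J_{t-1}(z),\qquad\Big(\frac t{1+|t|}\Big)^\kappa\frac{J_{2it}(z)-(-1)^\kappa J_{-2it}(z)}{\sinh\pi t},\qquad\cosh(\pi t)K_{2it}(z).$$
Non-real parameters $t_F=i\theta_F$ occur only for $\kappa=0$, and then $0<\theta_F\le1/4$. For them, Theorem 7 of Deshouillers and Iwaniec \cite{DI} states that, for $Y\ge1$,
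\begin{equation}\label{DI7}
\sum_{q\ll D}\sum_FY^{2\theta_F}\Big|\sum_{k\le K}\rho_F(k)\Big|^2\ll(DK)^\eps\big(D+K+\sqrt{KY}\big)K.
\end{equation}
Since $\mathfrak s$ normalizes $\Gamma'(q)$, it acts unitarily on each eigenspace, so \eqref{LS} and \eqref{DI7} also hold for $\rho_F'$. The reflection $z\mapsto-\bar z$ gives \eqref{DI7} for negative indices.

Suppose $\phi$ is supported on $z\asymp Z$ and $\phi^{(j)}\ll(\lambda/Z)^j$. For real $|t|\ge1$, insert the power series of $J_{\pm2it}$ and $I_{\pm2it}$, use $|\Gamma(1+j+2it)|\gg|t|^{1/2}e^{-\pi|t|}$ for $j\ge0$, and integrate by parts. For $|t|\le1$, use $\mathcal J_t(z)\ll\LL z^{-2|\operatorname{Im}t|}$. For holomorphic forms, use $|J_{t-1}(z)|\le z^{t-1}/(t-1)!$. We obtain
$$\phi^*(t)\ll_A\LL(1+|t|)^{-1/2}(1+|t|/\lambda)^{-A}\quad(t\text{ real}),\qquad\phi^*(i\theta)\ll\LL Z^{-2\theta}.$$

Now sum by parts in $k_1,k_2$. This replaces $\Phi_d$ by $\phi=K_1K_2\,\partial_{y_1}\partial_{y_2}\Phi_d$, and the coefficients by their partial sums up to $y_1,y_2$, averaged over $y_i\asymp K_i$. Since $K_1K_2\ll\lambda^2q$, we have
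$$(U^2+K_1/q)(U^2+K_2/q)\ll U^2(U+\lambda)^2.$$
By Cauchy's inequality and \eqref{LS} in dyadic ranges, the real parameters contribute $O(x^\eps\lambda^{3/2}\sqrt{K_1K_2})$ for each $d$.

For the other parameters take $Y_i=1+\sqrt{K_1K_2}/(ZK_i)$, so that $Z^{-2}\le Y_1Y_2$. By Cauchy's inequality and \eqref{DI7}, their total contribution is
$$\ll x^\eps\sqrt{K_1K_2(E+K_1)(E+K_2)}\ll x^\eps\lambda E\sqrt{K_1K_2}.\qedhere$$
\end{proof}

For complex $a,b$ write $[a,b]=\big(\begin{smallmatrix}a&b\\\bar b&\bar a\end{smallmatrix}\big)$. The group $G=\{[a,b]:|a|^2-|b|^2=1\}$ acts on the unit disc. The function $u([a,b])=|b|^2$ equals $\sinh^2(\rho/2)$, where $\rho$ is the hyperbolic distance from $0$ to its image.

Let $\Gamma\ni-1$ be a lattice in $G$ having $O(1)$ elements with $u\le1$. Let $\Xi\subset G$ be a finite union of cosets $\Gamma\xi$, and put
$$\mathcal P(U)=\#\{(\xi,\xi')\in(\Gamma\backslash\Xi)\times\Xi:\ u(\xi^{-1}\xi')\le U\}.$$
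For an eigenfunction $\phi$ of the Laplacian on the quotient of the disc by $\Gamma$, put
$$a_\phi=\phi(0),\qquad b_\phi=\sum_{\xi\in\Gamma\backslash\Xi}\phi(\xi0).$$
We write $a_j,b_j$ for these numbers when $\phi$ runs over an orthonormal basis of the exceptional eigenfunctions, with eigenvalues $1/4-\theta_j^2$, $0<\theta_j<1/2$.

\begin{lemma}\label{hyp}
\textup{(i)} Let $X\ge2$ and $T\ge1$. Let $\mathcal K$ be supported on an interval of length $O(X/T)$ in $u\asymp X$, with $\mathcal K^{(j)}\ll_j(T/X)^j$. Then
$$\sum_{\xi\in\Xi}\mathcal K(u(\xi))=C\int\mathcal K+2\sum_j\widehat{\mathcal K}(i\theta_j)\bar a_jb_j+O\big(T\sqrt{X\mathcal P(1)}\ln X\big),$$
where $C$ depends only on $\Gamma$ and $\Xi$, and $\widehat{\mathcal K}(i\theta)\ll X^{1/2+\theta}\ln X$. If $\mathcal K\ge0$ and $\int\mathcal K\gg X$, then $\widehat{\mathcal K}(i\theta)\gg X^{1/2+\theta}$.

\textup{(ii)} For $Y\ge1$,
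$$\sum_jY^{2\theta_j}|b_j|^2\ll\ln(2Y)\max_{1\le U\le8Y^2}U^{-1/2}\mathcal P(U).$$
\end{lemma}
\begin{proof}
The spectral expansion of the automorphic kernel \cite[Theorem 7.4]{Iw} gives
$$\sum_{\xi\in\Xi}\mathcal K(u(\xi))=2\int\widehat{\mathcal K}(t_\phi)\bar a_\phi b_\phi\,d\phi.$$
The integral is over the whole spectrum, including Eisenstein series if there are any, and $1/4+t_\phi^2$ is the eigenvalue. Here $\widehat{\mathcal K}(t)=4\pi\int_0^\infty\mathcal K(u)\Psi_t(u)\,du$, with
$$\Psi_t(u)=\frac1\pi\int_0^\pi\big(1+2u+2\sqrt{u^2+u}\cos\vartheta\big)^{-1/2-it}d\vartheta.$$
We have $|\Psi_t|\le\Psi_0$ for real $t$, and uniformly for $0\le\theta\le1/2$,
$$(1+u)^{\theta-1/2}\ll\Psi_{i\theta}(u)\ll(1+u)^{\theta-1/2}\ln(2+u).$$
This proves the bounds for $\widehat{\mathcal K}(i\theta)$. Applying the radial Laplacian $(u^2+u)\partial_u^2+(2u+1)\partial_u$ repeatedly to $\mathcal K$, we get
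\begin{equation}\label{Khat}
\widehat{\mathcal K}(t)\ll_AT^{-1}X^{1/2}(\ln X)(1+|t|/T)^{-A}\qquad(t\text{ real}).
\end{equation}

Let $\mathcal K_Y=\I_{u\le Y}$, and let $\mathcal D_\xi$ be the disc with centre $\xi0$ and area $4\pi Y$. Parseval's identity for $\sum_{\xi\in\Xi}\I_{\mathcal D_\xi}$ gives
\begin{equation}\label{pars}
2\int|\widehat{\mathcal K}_Y(t_\phi)b_\phi|^2d\phi=\sum_{\xi\in\Gamma\backslash\Xi}\sum_{\xi'\in\Xi}\operatorname{area}(\mathcal D_\xi\cap\mathcal D_{\xi'}).
\end{equation}
Put $u=u(\xi^{-1}\xi')$. The intersection is empty unless $u\le4Y(Y+1)$. It lies in a disc of area $O(Y(1+u)^{-1/2})$ about the midpoint of the two centres when $Y\ge1$; this follows from the hyperbolic formula for the median of a triangle. As $\widehat{\mathcal K}_Y(i\theta)\gg Y^{1/2+\theta}$, we obtain (ii).

Next take $Y=(10U)^{-2}$ with $U\ge1$. Then $\widehat{\mathcal K}_Y(t)\gg Y$ for real $|t|\le U$, and \eqref{pars} shows that these $t$ contribute $O(U^2\mathcal P(1))$ to $\int|b_\phi|^2d\phi$. With $\Xi=\Gamma$ we get the bound $O(U^2)$ for $a_\phi$. Cauchy's inequality and \eqref{Khat} now give the error term in (i). The term $C\int\mathcal K$ comes from the constant eigenfunction.
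\end{proof}

\section{Transformation of the sum $Q(x)$}

Let $R=x^{1/8}$. Since $Q(x)=\sum_{1<n\le x}f(n)h(n-1)+O(x^\eps)$, we have
$$Q(x)=\sum_{c\le R}\sum_{n\le x}f(n)\psi_c(n-1)+Q^{Err_2}+O(x^\eps),$$
where
$$Q^{Err_2}=\sum_{1<n\le x}f(n)\Delta_R(n-1).$$

Write $n=2^jm$ with $m$ odd. Then $f(n)=f(m)$, and this vanishes unless $m\equiv1\pmod4$. If $j\ge2$, then $n-1\equiv3\pmod4$ and $\psi_c(n-1)=0$.

For $j=0,1$, the function $\psi_c(2^jm-1)$ of the odd variable $m$ is supported on at most four reduced classes modulo $4c$. It is therefore a combination of the characters modulo $4c$ with coefficients $O(1/\varphi(4c))$. The two characters of conductor dividing $4$ agree on $m\equiv1\pmod4$. The sum of their coefficients is the average of $\psi_c(2^jm-1)$ over the reduced classes with $m\equiv1\pmod4$.

For $j=1$ this average is $2\chi_4(c)/\varphi(c)$, because $2m-1\equiv1\pmod4$. For $j=0$ it is $\chi_4(c)/\varphi(c)$, because the terms $\chi_4((m-1)/c)$ cancel under $m-1\mapsto1-m$. Hence
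\begin{equation}\label{decomp}
Q(x)=Q^{MT}+Q^{Err_1}+Q^{Err_2}+O(x^\eps),
\end{equation}
where
\begin{gather*}
Q^{MT}=\sum_{m\text{ odd}}f(m)\big(\I_{m\le x}+2\I_{2m\le x}\big)\sum_{c\le R,\ (c,m)=1}\frac{\chi_4(c)}{\varphi(c)},\\
Q^{Err_1}\ll\sum_{c\le R}\frac1{\varphi(4c)}\sum_\chi\big(|S_\chi(x)|+|S_\chi(x/2)|\big),\qquad S_\chi(y)=\sum_{n\le y}f(n)\chi(n).
\end{gather*}
Here $\chi$ runs over the characters modulo $4c$ whose conductor does not divide $4$.

\section{Estimation of $Q^{Err_1}$}

Let $2\le Y\le x^{1/16}$. Consider the characters $\chi$ induced by a primitive $\chi^*$ of conductor $q\sim P$, where $1\le P\ll R$, and put $U=PY$. Both $\chi$ and $\chi\chi_4$ are non-principal, and
$$\sum_nf(n)\chi(n)n^{-s}=\big(L(s,\chi)L(s,\chi\chi_4)\big)^{1/4}\mathcal G(s,\chi),$$
where $\mathcal G(s,\chi)$ is holomorphic and uniformly bounded for $\Real s\ge3/4$.

Let $\beta=\beta(\chi^*)$ be the least number $\ge3/4$ such that $L(s,\chi)L(s,\chi\chi_4)$ has no zeros with $\Real s>\beta$, $|\operatorname{Im}s|\le U$. By the convexity bound, the series is
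$$\ll\tau(4c/q)(PU)^{(1-\sigma)/4}\LL\qquad(\beta<\sigma=\Real s\le1+1/\LL,\quad|\operatorname{Im}s|\le U).$$
Apply Perron's formula with height $U$, and move the contour to $\sigma=\beta+1/\LL$. For $y\in\{x,x/2\}$ this gives
$$S_\chi(y)\ll\tau(4c/q)\LL^2\big(x/U+x^\beta(P^2Y)^{(1-\beta)/4}\big).$$
Summing $\tau(4c/q)/\varphi(4c)$ over $c$ with $q\mid4c$ gives $O(\LL^3/P)$.

Montgomery's density theorem \cite[Theorem 12.2]{Mo} implies that the primitive characters of conductor $O(P)$ have $O((P^2U)^{5(1-\sigma)/2}\LL^{14})$ zeros in total with $\Real s\ge\sigma\ge3/4$, $|\operatorname{Im}s|\le U$. Twisting by $\chi_4$ permutes the primitive characters and changes conductors by a factor at most $4$. So the same bound holds for the number of $\chi^*$ with $\beta\ge\sigma>3/4$. There are $O(P^2)$ characters $\chi^*$ in all.

If every $\beta$ is at most $\Theta\le1$, the range $q\sim P$ therefore contributes
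$$\ll\LL^{O(1)}\Big(\frac xY+Px^{3/4}(P^2Y)^{1/16}+\max_{3/4\le\sigma\le\Theta}P^{-1}x^\sigma(P^8Y^{11/4})^{1-\sigma}\Big).$$
The maximum is attained at an endpoint. The value at $\sigma=3/4$ and the middle term are both $O(x^{235/256})$, and $x^{235/256}\le x/Y$. The contribution is thus
$$\ll\LL^{O(1)}\big(x/Y+P^{-1}x^\Theta(P^8Y^{11/4})^{1-\Theta}\big).$$

By Theorem \ref{QRH} we may take $\Theta=11/12$. With $Y=x^{1/16}$ the last term is at most $x^{715/768}\le x/Y$, so
\begin{equation}\label{E1}
Q^{Err_1}\ll x^{15/16+\eps}.
\end{equation}
Without Theorem \ref{QRH}, let $Y$ be a large power of $\LL$. For $P>Y$ take $\Theta=1$. For $P\le Y$, the classical zero-free region and Siegel's theorem allow $\Theta=1-\LL^{-1/2}$. Hence, for every $A$,
\begin{equation}\label{E1weak}
Q^{Err_1}\ll_Ax\LL^{-A}.
\end{equation}

\section{Sums with two smooth variables}

Let $1\le T\le x^{1/16}$, and let $W$ be a $T$-weight. Let $D\gg1$ and $1\le M_1\ll M_2$, with $DM_1M_2\asymp x$. Let $w$ be real, smooth and supported in $[1/2,2]^2$, with bounded derivatives of each order. Fix $\delta=\pm1$ and $\chi,\chi'\in\{1,\chi_4\}$. For an arithmetic function $H$ put
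\begin{gather*}
F_d(y_1,y_2)=w(y_1/M_1,y_2/M_2)\,W(dy_1y_2/x),\\
\Sigma_d(H)=\sum_{m_1,m_2}\chi(m_1)\chi'(m_2)F_d(m_1,m_2)H(dm_1m_2-\delta),\\
\mathcal M_d=\I_{\chi'=1}\sum_{m_1}\chi(m_1)\mathfrak g(dm_1)\int F_d(m_1,y)\,dy.
\end{gather*}

\begin{lemma}\label{typeI}
We have
\begin{equation}\label{Ia}
\sum_{d\sim D}|\Sigma_d(h)-\mathcal M_d|\ll x^{1/2+\eps}T\big(D+(xD)^{1/4}\big).
\end{equation}
If $M_2\ge x^{1/4}$ and $x^{1/8}\le R\le x^{1/7}$, then also
\begin{equation}\label{Ib}
\sum_{d\sim D}|\Sigma_d(h_R)-\mathcal M_d|\ll x^{7/8+\eps}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{Ib}, note that $RT\le x^{23/112}$. So \eqref{poisson} and Lemma \ref{mean1} evaluate the sum over $m_2$ for each $c\le R$. By \eqref{tail}, completing the sum over $c$ costs $O(x^{1+\eps}/R)$ in total.

For \eqref{Ia}, insert \eqref{split} and put $G_c=F_d\cdot V(c/\sqrt{dy_1y_2-\delta})$. Only $c\ll\sqrt x$ occur. Poisson summation gives
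$$\Sigma_d(h)=\sum_c\frac1{16c^2}\sum_{k_1,k_2\in\Z}\mathcal S_c(k_1,k_2)\,\widehat G_c\Big(\frac{k_1}{4c},\frac{k_2}{4c}\Big),$$
where $\widehat G_c$ is the Fourier transform and
$$\mathcal S_c(k_1,k_2)=\sum_{m_1,m_2\bmod4c}\chi(m_1)\chi'(m_2)\psi_c(dm_1m_2-\delta)\,\e\Big(\frac{k_1m_1+k_2m_2}{4c}\Big).$$
We have $\widehat G_c\ll M_1M_2/T$. The terms with $|k_i|>cTx^\eps/M_i$ are negligible.

\emph{Zero frequencies.} The terms with $k_2=0$ are obtained by replacing the sum over $m_2$ by a mean value times an integral. By Lemma \ref{mean1}, \eqref{tail} and partial summation, they give $\mathcal M_d+O(x^{\eps-1/2}M_1M_2)$.

Lemma \ref{mean1}, applied to the sum over $m_1$, shows that $\mathcal S_c(0,k_2)$ vanishes for even $c$. For odd $c$ it is a bounded multiple of a Ramanujan sum modulo $c$, so it is $O((k_2,c))$. The terms with $k_1=0\ne k_2$ thus contribute $O(x^\eps M_1)$ for each $d$. Both errors are admissible, as $M_1\ll\sqrt x$.

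\emph{The complete sums.} Write $dm_1m_2-\delta=bc$. If $\delta=-1$, change the signs of $m_1$ and $b$, so that $dm_1m_2-bc=1$ in both cases. To such a quadruple attach the matrix
$$\mathfrak s=\begin{pmatrix}m_1\sqrt d&b/(4\sqrt d)\\4c\sqrt d&m_2\sqrt d\end{pmatrix}\in SL_2(\mathbb R).$$
Multiplication by $\Gamma'(16d)$ on either side preserves this shape and the class of $(m_1,m_2,b,c)$ modulo $4$. Conversely,
$$\mathfrak s'\mathfrak s^{-1}=\begin{pmatrix}dm_1'm_2-b'c&(b'm_1-m_1'b)/4\\4d(c'm_2-m_2'c)&dm_2'm_1-c'b\end{pmatrix}$$
lies in $\Gamma'(16d)$ if the two quadruples are congruent modulo $4$, and so does $\mathfrak s^{-1}\mathfrak s'$. Each class modulo $4$ is therefore a coset $\Gamma'(16d)\mathfrak s=\mathfrak s\Gamma'(16d)$.

It follows that $\mathcal S_c(k_1,k_2)$ is a combination of $O(1)$ sums $S_{\mathfrak s}(\delta k_1,k_2;\gamma)$ with $\gamma=4c\sqrt d$. The coefficients are bounded and independent of $c,k_1,k_2$, and each $\mathfrak s$ normalizes $\Gamma'(16d)$. By complex conjugation we may assume $\delta k_1>0$.

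\emph{The integrals.} Localize smoothly to $|k_i|\asymp K_i$ and $c\asymp C$, and put
$$\lambda=1+\max_iK_iM_i/C\ll Tx^\eps.$$
Then $\sqrt{K_1K_2}\ll\lambda C\sqrt{D/x}$. In particular $K_1K_2\ll\lambda^2D$, and $z=4\pi\sqrt{|k_1k_2|}/\gamma$ has size $Z=\sqrt{K_1K_2/D}/C\le1$.

Regard $c$ as a function of $k_1,k_2,z$, and substitute $y_1=v\sqrt{y|k_2/k_1|}$, $y_2=v^{-1}\sqrt{y|k_1/k_2|}$. The localized integral $\widehat G_c$ becomes
$$\int W(dy/x)\int\Omega\,\exp\Big(\frac i2z\sqrt{dy}\,(\pm v\pm v^{-1})\Big)\frac{dv}v\,dy.$$
The amplitude $\Omega$ has bounded derivatives in the logarithms of $|k_1|,|k_2|,z,v$, and it confines $v$ to $O(1)$ dyadic intervals. The phase does not involve $k_1,k_2$. Its two terms have sizes $K_1M_1/C$ and $K_2M_2/C$.

The second derivative test, in $v$ or in $1/v$, bounds the inner integral by $O(\lambda^{-1/2})$. The same argument applies after differentiation: $k_i\partial_{k_i}$ costs $O(1)$, and $z\partial_z$ costs $O(\lambda)$. The variable $y$ runs over a set of measure $O(x/(DT))$. Hence, after localization,
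$$\frac{\widehat G_c}{16c^2}=\frac x{CT\sqrt{D\lambda}}\cdot\frac{\Phi_d(|k_1|,|k_2|,z)}\gamma,$$
with $\Phi_d$ as in Lemma \ref{kloos}. Moreover $\sqrt{K_1K_2}/Z=C\sqrt D\ll\sqrt{xD}$. That lemma bounds the contribution of our range by
$$x^\eps\frac{x\lambda\sqrt{K_1K_2}}{CT\sqrt D}\big(D+(xD)^{1/4}\big)\ll x^{1/2+\eps}\frac{\lambda^2}T\big(D+(xD)^{1/4}\big).$$
Summing over the $O(\LL^3)$ ranges proves \eqref{Ia}.
\end{proof}

\section{Contribution of the exceptional eigenvalues}

For $k\ge1$ put
$$\Gamma_k=\big\{[a,\sqrt k\,b]:\ a,b\in\Z[i],\ |a|^2-k|b|^2=1\big\}.$$
This is the group of norm one units of an order in the indefinite quaternion algebra $(-1,k)_{\mathbb Q}$, so it is a lattice in $G$. It has $O(1)$ elements with $u\le1$. With $a_j,\theta_j$ attached to $\Gamma_k$, let
$$\mathcal E_k(Z)=\sum_jZ^{\theta_j}|a_j|^2.$$

\begin{lemma}\label{density}
For $K\ge1$ and $Z\ge100K$,
$$\sum_{k\sim K}\mathcal E_k(Z)\ll Z^\eps\big(K+(ZK)^{1/4}\big).$$
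\end{lemma}
\begin{proof}
Fix a non-negative $1$-weight $W\ne0$. We evaluate
$$N_k=\sum_{\gamma\in\Gamma_k}W(u(\gamma)/Z)=16\sum_mh(m)h(km+1)W(km/Z)$$
in two ways.

First, expand $h(m)$ by \eqref{split} as the sum of $(\chi_4(m_1)+\chi_4(m_2))V(\sqrt{m_1/m_2})$ over $m_1m_2=m$. Partition $m_1,m_2$ smoothly, and apply \eqref{Ia} with $x=Z$, $D=K$, $T=1$, $\delta=-1$. The main terms add up to
$$16\int W(kt/Z)\sum_m\frac{\chi_4(m)\mathfrak g(km)}mV\big(m/\sqrt t\big)\,dt.$$
For odd $m$ we have $\mathfrak g(km)=\mathfrak g(k)\sum_{b|m,\,(b,k)=1}\mu(b)\chi_4(b)/b$. So the sum of $\chi_4(m)\mathfrak g(km)$ over $m\le y$ is $O(k^\eps\ln2y)$. By partial summation, the main terms equal $C_kZ+O(Z^{1/2+\eps})$, with $C_k$ independent of $Z$. Thus
$$\sum_{k\sim K}|N_k-C_kZ|\ll Z^{1/2+\eps}\big(K+(ZK)^{1/4}\big).$$

Second, Lemma \ref{hyp}(i) with $\Xi=\Gamma_k$ and $\mathcal K(u)=W(u/Z)$ gives
$$N_k=C_k'Z+2\sum_j\widehat{\mathcal K}(i\theta_j)|a_j|^2+O(Z^{1/2}\ln Z).$$
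Letting $Z\to\infty$ with $k$ fixed shows that $C_k'=C_k$. Every term of the sum over $j$ is non-negative and $\gg Z^{1/2+\theta_j}|a_j|^2$. Comparing the two evaluations proves the lemma.
\end{proof}

\section{The dispersion method}

Let $n_1>n_2\ge1$, and put $k=n_1n_2$, $l=n_1-n_2$, $g=(n_1,n_2)$. Let $\Xi$ be the set of matrices
$$\xi=l^{-1/2}\big[\sqrt{n_2}\,\omega_1,\sqrt{n_1}\,\omega_2\big],$$
where $\omega_1,\omega_2\in\Z[i]$ satisfy $|\omega_1|^2=n_1m-1$ and $|\omega_2|^2=n_2m-1$ for some integer $m$. Then $\Xi\subset G$ and $u(\xi)=(km-n_1)/l$.

Left multiplication by $[a,\sqrt k\,b]\in\Gamma_k$ replaces $(\omega_1,\omega_2)$ by
$$(a\omega_1+n_1b\bar\omega_2,\ a\omega_2+n_2b\bar\omega_1).$$
This preserves the congruence $|\omega_1|^2\equiv-1\pmod{n_1}$ and the determinant, and these two conditions define $\Xi$. Hence $\Gamma_k\Xi=\Xi$.

\begin{lemma}\label{pairs}
The set $\Gamma_k\backslash\Xi$ is finite, and for $U\ge1$,
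$$\mathcal P(U)\ll(kU)^\eps g\,(l+l^2U/k).$$
\end{lemma}
\begin{proof}
Let $\mathcal O=\{[a,b]:a,b\in\Z[i]\}$. Letting $[a,b]$ act on $\Z[i]$ by $z\mapsto az+b\bar z$ identifies $\mathcal O$ with a subring of $M_2(\Z)$ containing $2M_2(\Z)$. This identification preserves determinants and adjugates.

To $\xi\in\Xi$ attach $L_\xi=[\omega_1,\omega_2]$, which has determinant $lm$. Its rows lie in some lattice $\Lambda\subset\Z^2$ of index $l$. Fix a basis matrix $H$ for each such lattice, and write $L_\xi=L'H$.

We claim that $\Lambda$ and $L'\bmod2$ determine the coset $\Gamma_k\xi$. Indeed, if $L_{\xi'}=L''H$ with $L''\equiv L'\pmod2$, then
$$[\omega_1'\bar\omega_1-\omega_2'\bar\omega_2,\ \omega_2'\omega_1-\omega_1'\omega_2]=L_{\xi'}\adj L_\xi=lL''\adj L'\in l\mathcal O.$$
As $n_1\equiv n_2\pmod l$, it follows that
$$\xi'\xi^{-1}=l^{-1}\big[n_2\omega_1'\bar\omega_1-n_1\omega_2'\bar\omega_2,\ \sqrt k(\omega_2'\omega_1-\omega_1'\omega_2)\big]\in\Gamma_k.$$
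This proves the claim. A lattice of rank two has $\sigma_1(l)=\sum_{d|l}d$ sublattices of index $l$, so there are at most $16\sigma_1(l)$ cosets.

For $\xi,\xi'\in\Xi$, multiplication gives $\eta=\xi^{-1}\xi'=l^{-1}[P,\sqrt kS]$, with $P,S\in\Z[i]$ and $|P|^2-k|S|^2=l^2$. Fix $\eta$. If $\xi\eta\in\Xi$, then $l$ divides both $P\omega_1+n_1\bar S\omega_2$ and $n_2S\omega_1+\bar P\omega_2$. Therefore $L_\xi E\equiv0\pmod l$, where $E=[P,n_1S]$.

Let $c$ be the greatest common divisor of $l$ and the entries of $E\in M_2(\Z)$. Then $2E/c\in\mathcal O$, so $c\mid2n_1|S|^2$ and $c\le2g\cdot(l,|S|^2)$. By the Smith normal form of $E$, the rows $v$ with $vE\equiv0\pmod l$ lie in a lattice $\Lambda_\eta$ of index $l/c$ which depends only on $\eta$. The rows of $L_\xi$ generate a sublattice of index $cm$ in $\Lambda_\eta$. So we may choose $\Lambda$ of index $c$ in $\Lambda_\eta$, and at most $16\sigma_1(c)$ cosets $\Gamma_k\xi$ satisfy $\xi\eta\in\Xi$.

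Finally, $u(\eta)=k|S|^2/l^2$. Writing $\nu=|S|^2$, we get
$$\mathcal P(U)\ll l^\eps g\sum_{0\le\nu\le l^2U/k}r(\nu)\,r(k\nu+l^2)\,(l,\nu),$$
which gives the stated bound.
\end{proof}

\begin{lemma}\label{corr}
Let $n_1,n_2\asymp N\ll x^{1/4}$ and $1\le T\le x^{1/16}$. Let $w$ be supported on an interval of length $O(x/(NT))$ in $y\asymp x/N$, with $w^{(j)}\ll_j(NT/x)^j$. Then, with $\mathfrak S$ as in Lemma \ref{mean2} and $Z=(x/N)^2$,
$$\sum_mw(m)h(n_1m-1)h(n_2m-1)=\mathfrak S\int w+O\Big(x^\eps\sqrt{gNx}\,\big(T+\mathcal E_k(Z)^{1/2}\big)\Big).$$
\end{lemma}
\begin{proof}
The left side equals $\frac1{16}\sum_{\xi\in\Xi}\mathcal K(u(\xi))$, where $\mathcal K(u)=w((lu+n_1)/k)$. Apply Lemma \ref{hyp}(i) with $X=Nx/l$. Since $\mathcal P(1)\ll x^\eps gl$, its error term is admissible.

Put $Y=k/l$, so that $X\asymp Z^{1/2}Y$. Lemmas \ref{hyp}(ii) and \ref{pairs} give $\sum_jY^{2\theta_j}|b_j|^2\ll x^\eps gl$. By Cauchy's inequality, the exceptional terms are
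$$\ll x^\eps X^{1/2}\sum_jX^{\theta_j}|a_jb_j|\ll x^\eps\sqrt{gNx}\,\mathcal E_k(Z)^{1/2}.$$

The main term is $C'\int w$, where $C'$ depends only on $n_1,n_2$. To identify $C'$, fix $n_1,n_2$, take $w(y)=w_0(y/M)$, and let $M\to\infty$. By Lemma \ref{hyp}(i), the sum is $(C'+o(1))\int w$.

On the other hand, expand $h(n_1m-1)$ by \eqref{split}. For each $c\ll\sqrt M$, the function $\psi_c(n_1m-1)$ is supported on at most four classes modulo $4c$. On each of them, $n_2m-1$ runs through a class $a$ modulo $4cn_2$ with $(a,4cn_2)\le4l$. By Lemma \ref{tolev} and partial summation, the sum equals
$$\sum_cB(c)\int w(y)V\big(c/\sqrt{n_1y-1}\big)\,dy+O(M^{5/6+\eps}),$$
where $B(c)=\langle\psi_c(n_1m-1)h(n_2m-1)\rangle$.

For fixed $c$, compute this mean value with a smooth weight, expanding $h(n_2m-1)$ by \eqref{split} and using \eqref{poisson}. This gives $B(c)=\sum_{c'}B(c,c')$. By Lemma \ref{mean2}, $\sum_cB(c)=\mathfrak S$. Hence $C'=\mathfrak S$.
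\end{proof}

\begin{lemma}\label{typeII}
Let $1\le T\le x^{1/16}$, $x^{1/8}\le R\le x^{1/7}$ and $1\le N\ll x^{1/4}$. Let $W$ be a $T$-weight. If $|\alpha_m|,|\beta_n|\le1$ and $\beta$ is supported on $n\asymp N$, then
$$\sum_{m,n}\alpha_m\beta_nW(mn/x)\Delta_R(mn-1)\ll x^\eps\Big(\frac x{\sqrt{NT}}+x^{15/16}\Big).$$
\end{lemma}
\begin{proof}
By Cauchy's inequality in $m$, the square of the modulus of the sum is $\ll(x/N)\sum_{n_1,n_2\asymp N}|\mathcal D(n_1,n_2)|$, where
$$\mathcal D(n_1,n_2)=\sum_mw(m)\Delta_R(n_1m-1)\Delta_R(n_2m-1)$$
and $w(y)=W(n_1y/x)W(n_2y/x)$. The terms with $n_1=n_2$ contribute $O(x^{2+\eps}/(NT))$. By symmetry it remains to consider $n_1>n_2$, and then $w=0$ unless $l\ll N/T$.

By \eqref{split}, $\Delta_R(n_1m-1)\Delta_R(n_2m-1)$ equals $h(n_1m-1)h(n_2m-1)$ minus
$$\sum_{\min(c_1,c_2)\le R}\ \prod_{i=1}^2\psi_{c_i}(n_im-1)V\big(c_i/\sqrt{n_im-1}\big).$$
Here $c_1c_2\ll x^{9/14}$, while $x/(NT)\gg x^{11/16}$. So \eqref{poisson} allows us to replace $\psi_{c_1}\psi_{c_2}$ by $B(c_1,c_2)$, and the sum over $m$ by an integral.

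As $V$ is monotone, the resulting sum over $c_1,c_2$ is an average, over $C_1,C_2\asymp\sqrt x$, of
$$\sum_{c_1\le C_1}\sum_{c_2\le C_2}B(c_1,c_2)-\sum_{R<c_1\le C_1}\ \sum_{R<c_2\le C_2}B(c_1,c_2).$$
This is $\mathfrak S+O(x^{\eps-1/8})$ by Lemma \ref{mean2}. The main term of Lemma \ref{corr} therefore cancels, and
$$\mathcal D(n_1,n_2)\ll x^\eps\Big(x^{7/8}/N+\sqrt{gNx}\,\big(T+\mathcal E_k(Z)^{1/2}\big)\Big).$$

Since $g=(n_1,l)$, the sum of $g$ over our pairs is $O(x^\eps N^2/T)$. Each $k\asymp N^2$ arises from at most $\tau(k)$ pairs. By Lemma \ref{density}, the sum of $\mathcal E_k(Z)$ over the pairs is
$$\ll x^\eps\big(N^2+(ZN^2)^{1/4}\big)\ll x^{1/2+\eps}.$$
By Cauchy's inequality, the terms with $n_1\ne n_2$ contribute
$$\ll x^\eps\frac xN\Big(x^{7/8}N+\sqrt{Nx}\,\big(N^2+Nx^{1/4}\big)\Big)\ll x^{15/8+\eps}.\qedhere$$
\end{proof}

\section{Completion of the estimation of $Q^{Err_2}$}

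We now prove Theorem \ref{red}. Discard smoothly the $n$ within $O(x^{15/16})$ of $0$ or of $x$. Partition the remaining range smoothly and dyadically, according to the distance from the nearer endpoint. This leaves $O(\LL)$ weights $W(n/X)$, where $x^{15/16}\le X\le x$ and $W$ is a $T$-weight with $T\le X^{1/16}$. We have $X^{1/8}\le R\le X^{1/7}$. Renaming $X$ as $x$, it suffices to prove
\begin{equation}\label{goal}
\sum_nF(n)W(n/x)\Delta_R(n-1)\ll x^{15/16+\eps}
\end{equation}
for $T\le x^{1/16}$ and $x^{1/8}\le R\le x^{1/7}$.

Put $y=x^{1/8}$. Call $n$ \emph{regular} if no $p^\nu>y$ with $\nu\ge2$ divides it. There are $O(xy^{-1/2})=O(x^{15/16})$ other integers up to $x$, and at these we may change $F$ by $O(x^\eps)$.

We use the decomposition of \cite{DT}. Let $\zeta^\sharp$ and $L^\sharp$ be the Euler products of $\zeta(s)$ and $L(s,\chi_4)$ over $p>y$. Let $\mathcal F^\flat$ be the Euler product of $\sum F(n)n^{-s}$ over $p\le y$. For regular $n$, the value $F(n)$ is the $n$th coefficient of $\mathcal F^\flat(\zeta^\sharp)^{z_1}(L^\sharp)^{z_2}$.

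Expand the last two factors by the binomial series in $\zeta^\sharp-1$ and $L^\sharp-1$. Powers beyond the seventh do not affect $n\le x$. So we obtain a bounded linear combination of the series
$$\mathcal F^\flat(\zeta^\sharp)^{j_1}(L^\sharp)^{j_2}=\zeta(s)^{j_1}L(s,\chi_4)^{j_2}\sum_uF^\flat(u)u^{-s}\qquad(0\le j_1,j_2\le7).$$
Here $F^\flat(u)\ll u^\eps$ is multiplicative and supported on the integers with no prime factor above $y$. We must therefore bound sums
$$\sum_{u\text{ regular}}F^\flat(u)\sum_{m_1,\dots,m_J}\chi^{(1)}(m_1)\cdots\chi^{(J)}(m_J)\,W(n/x)\Delta_R(n-1),$$
where $n=um_1\cdots m_J$, $J\le14$ and $\chi^{(i)}\in\{1,\chi_4\}$.

\emph{The terms with $u>y$.} Order the prime power factors of $u$ by their primes. Let $u_1$ be the shortest initial product exceeding $y$, and put $u_2=u/u_1$. Since $u$ is regular, $y<u_1\le y^2$. Also $F^\flat(u)=F^\flat(u_1)F^\flat(u_2)$.

The only condition linking $u_1$ and $u_2$ is $p_1<p_2$, where $p_1$ is the largest prime factor of $u_1$ and $p_2$ is the least prime factor of $u_2$. (Put $p_2=\lfloor y\rfloor+1$ if $u_2=1$.) The identity
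$$\I_{p_1<p_2}=\int_0^1\e(\vartheta(p_2-p_1))\sum_{1\le j\le y}\e(-\vartheta j)\,d\vartheta$$
separates the variables at the cost of a factor $O(\LL)$. Lemma \ref{typeII}, with $u_1$ as the short variable, gives the bound \eqref{goal} for these terms.

\emph{The terms with $u\le y$.} Split $u$ into dyadic ranges, and partition each $m_i$ smoothly into ranges of size $M_i$. Call $m_i$ \emph{large} if $M_i>2x^{1/4}$. At most three variables are large. Let $\Pi$ be the product of the sizes of all the other variables, including $u$.

Suppose that $\Pi\ge y/T$. Then some subproduct $N$ of these sizes lies in $[y/T,2y^2]$. Indeed, if one size is at least $y$, take that one; otherwise multiply the sizes one at a time until $y/T$ is reached. Lemma \ref{typeII} applies, and $x/\sqrt{NT}\le x^{15/16}$.

Suppose finally that $\Pi<y/T$. Then at least one variable is large. Take the two longest large variables as the smooth variables of \S5. If only one is large, add a dummy variable with weight $w_0(m_1)$, which forces $m_1=1$. Merge all the remaining variables into $d\asymp D$, with coefficients $O(x^\eps)$. A third large variable, if present, has size $O((x/\Pi)^{1/3})$. So in all cases
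$$D\ll x^{1/3}\Pi^{2/3}\le x^{5/12}T^{-2/3}.$$
Subtracting the two formulas of Lemma \ref{typeI}, with $\delta=1$, we bound the sum by
$$x^\eps\big(x^{11/12}T^{1/3}+x^{41/48}T^{5/6}+x^{7/8}\big)\ll x^{15/16+\eps}.$$

This proves \eqref{goal}, and with it Theorem \ref{red}. The function $f$ satisfies its hypotheses with $z_1=z_2=1/4$, so
\begin{equation}\label{E2}
Q^{Err_2}\ll x^{15/16+\eps}.
\end{equation}

\section{Evaluation of $Q^{MT}$}

Since $c/\varphi(c)=\sum_{b|c}\mu^2(b)/\varphi(b)$, the sum of $\chi_4(c)c/\varphi(c)$ over $c\le y$ coprime to $m$ is $O(\tau(m)\ln2y)$. Partial summation and comparison of Euler products with $L(s,\chi_4)$ give, for $m\le x$,
$$\sum_{\substack{c\le R\\(c,m)=1}}\frac{\chi_4(c)}{\varphi(c)}=\frac\pi4\prod_{p\nmid m}\Big(1+\frac{\chi_4(p)}{p(p-1)}\Big)\prod_{p|m}\Big(1-\frac{\chi_4(p)}p\Big)+O\Big(\frac{\tau(m)\LL}R\Big).$$
Hence
$$Q^{MT}=\sum_{n\le x}a(n)+O(x^{7/8+\eps}),$$
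where $a(n)\ll\ln2n$ are the coefficients of the Dirichlet series \eqref{A}.

Let $2\le U\le x$ and $3/4\le\sigma_0<1$. Suppose that $\zeta(s)L(s,\chi_4)\ne0$ for $\Real s\ge\sigma_0$, $|\operatorname{Im}s|\le U$. Apply Perron's formula with height $U$. Move the contour to $\Real s=\sigma_0$, going around a cut along $[\sigma_0,1]$. The two sides of the cut give
$$\frac{\sin(\pi/4)}\pi\int_{\sigma_0}^1\frac{\mathcal B(\sigma)}{(1-\sigma)^{1/4}}x^\sigma d\sigma=M(x)+O(x^{\sigma_0}).$$
The convexity bound estimates the rest of the contour. Provided $1-\sigma_0\gg1/\LL$, we get
\begin{equation}\label{MT}
\sum_{n\le x}a(n)=M(x)+O\Big(\LL^{O(1)}\big(x/U+x^{\sigma_0}U^{(1-\sigma_0)/4}\big)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{QRH} we may take $\sigma_0=11/12+\eps$ and $U=x^{1/16}$ in \eqref{MT}. Then $Q^{MT}=M(x)+O(x^{15/16+\eps})$. Combine this with \eqref{decomp}, \eqref{E1} and \eqref{E2}.
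\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
The classical zero-free region allows $U=e^{\sqrt\LL}$ and $\sigma_0=1-c_0/\sqrt\LL$ in \eqref{MT}, for some constant $c_0>0$. With \eqref{decomp}, \eqref{E1weak} and \eqref{E2}, this gives $Q(x)=M(x)+O_A(x\LL^{-A})$ for every $A$.

In $M(x)$ put $\sigma=1-t$, and expand $\mathcal B(1-t)$ by Taylor's formula. The theorem follows from
$$\int_0^{1/4}t^{j-5/4}x^{-t}dt=\frac{\Gamma(j-\frac14)}{\LL^{j-1/4}}+O_j(x^{-1/4})$$
and the reflection formula $\Gamma(j-\frac14)\Gamma(\frac54-j)=(-1)^{j-1}\pi\sqrt2$.
\end{proof}

As a check, we compute the first coefficient. At $s=1$ the factors of \eqref{A} with $p\equiv3\pmod4$ equal $1$. Moreover,
$$\prod_{p\equiv1\ (\mathrm{mod}\ 4)}\frac{1+p^{-s}}{1-p^{-s}}=\frac{\zeta(s)L(s,\chi_4)}{(1+2^{-s})\zeta(2s)}\sim\frac1{\pi(s-1)}\qquad(s\to1+).$$
Therefore
$$c_1=\frac{\mathcal B(1)}{\Gamma(\frac14)}=\frac{\pi^{3/4}}{2\Gamma(\frac14)}\prod_{p\equiv1\ (\mathrm{mod}\ 4)}\Big(\frac{p-1}{p+1}\Big)^{1/4}\Big(\frac1{p-1}+(p-1)\ln\frac p{p-1}\Big),$$
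which is the constant found in \cite{Iu}.

\begin{thebibliography}{99}
\bibitem{BV} V. A. Bykovskii, A. I. Vinogradov, Inhomogeneous convolutions, Zap. Nauchn. Sem. LOMI 160 (1987), 16--30.
\bibitem{DI} J.-M. Deshouillers, H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, Invent. Math. 70 (1982), 219--288.
\bibitem{Dr} S. Drappeau, Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method, Proc. London Math. Soc. 114 (2017), 684--732.
\bibitem{DT} S. Drappeau, B. Topacogullari, Combinatorial identities and Titchmarsh's divisor problem for multiplicative functions, Algebra Number Theory 13 (2019), 2383--2425.
\bibitem{FT} \'E. Fouvry, G. Tenenbaum, Multiplicative functions in large arithmetic progressions and applications, Trans. Amer. Math. Soc. 375 (2022), 245--299.
\bibitem{GM} L. Grimmelt, J. Merikoski, On the greatest prime factor and uniform equidistribution of quadratic polynomials, arXiv:2505.00493.
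\bibitem{In} A. E. Ingham, Some asymptotic formulae in the theory of numbers, J. London Math. Soc. 2 (1927), 202--208.
\bibitem{Iu} V. V. Iudelevich, On the sum-of-squares function, arXiv:2508.02701.
\bibitem{Iw} H. Iwaniec, Spectral Methods of Automorphic Forms, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{Ko} M. A. Korolev, On Karatsuba's problem concerning the divisor function $\tau(n)$, arXiv:1011.1391.
\bibitem{LS} F. Luca, I. E. Shparlinski, On the values of the divisor function, Monatsh. Math. 154 (2008), 59--69.
\bibitem{Mo} H. L. Montgomery, Topics in Multiplicative Number Theory, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{O1} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Real s>7/8$, preprint, 30 September 2026, github.com/openai/math.
\bibitem{O2} OpenAI, The Quasi-Riemann Hypothesis (alternate $11/12$ proof), preprint, 5 October 2026, github.com/openai/math.
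\bibitem{Pi} N. J. E. Pitt, On an analogue of Titchmarsh's divisor problem for holomorphic cusp forms, J. Amer. Math. Soc. 26 (2013), 735--776.
\bibitem{Tol} D. I. Tolev, On the remainder term in the circle problem in an arithmetic progression, arXiv:1106.3474.
\bibitem{Top} B. Topacogullari, The shifted convolution of generalized divisor functions, arXiv:1605.02364.
\end{thebibliography}

\end{document}
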